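\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\ct}[1]{{\bf[#1]}}

\title{Short Constructions of Isoscattering Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper gives short constructions for the two theorems of Brooks and
Davidovich \ct{BD} on isoscattering surfaces, that is, surfaces whose
scattering operators have the same poles with the same multiplicities.
Our surfaces are smooth, connected, orientable and complete, and
isometries are allowed to reverse orientation. The first theorem concerns
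surfaces of small genus with few ends.

\begin{Th}\label{genus}
There are non-isometric isoscattering surfaces $S_1$ and $S_2$ of genus
$g$ with $n$ ends in each of the following cases:
\begin{description}
\item{(a)} $(g,n)=(0,8)$, $(1,5)$, $(2,3)$, $(3,1)$, with variable
curvature. The ends may be chosen to be funnels, cusps, or Euclidean cones.
\item{(b)} $(g,n)=(0,15)$, $(1,13)$, $(4,1)$, with curvature $-1$. The
ends may be chosen to be funnels or cusps.
\item{(c)} $(g,n)=(2,3)$, $(3,3)$, with curvature $-1$. The ends are cusps.
\end{description}
\end{Th}

This contains Theorem 0.1 of \ct{BD}, including the one-ended cases quoted
there from \ct{BP}, except that we fall short at two places in constant
curvature. For $(3,3)$ we obtain cusps but not funnels. In genus 2 we
obtain three cusps, where \ct{BD} states five ends. Our example is
smaller, but we do not prove the statement with exactly five ends, and we
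do not know whether it is true. These two cases are not established in
\ct{BD} either: we check at the end of Section 3 that the coverings
proposed there are isometric in the first case and disconnected in the
second.

Write $\Gamma(k)$ for the kernel of $PSL(2,\Z)\to PSL(2,\Z/k)$. A
{\em congruence surface} is a surface $\HH^2/\Gamma$ with
$\Gamma(k)\subset\Gamma\subset PSL(2,\Z)$ for some $k$. The second theorem
of \ct{BD}, which answers a question of Guillemin, is proved here in full.

\begin{Th}\label{cong}
There are two non-isometric congruence surfaces which are isoscattering
and have the same $L^2$ eigenvalues. One may take $k=34$.
\end{Th}

For Theorem \ref{genus} (a) and (b) we use the points and lines of the
seven-point plane, as do \ct{BT}, \ct{BCDS} and \ct{BD}. The saving is
that all seven examples are read off from two permutations. We need
neither the isomorphism $PSL(3,\Z/2)\cong PSL(2,\Z/7)$, nor the list of
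conjugacy classes, nor a search for generators in each case. In
particular, $(0,15)$ and $(1,13)$ come from the coverings for $(0,8)$ and
$(1,5)$ by making further punctures. Non-isometry, which \ct{BD} obtains
by an appeal to genericity, is proved directly. In constant curvature we
do this with Buser's device of cutting along short geodesics \ct{Bu}.

The proof of Theorem \ref{cong} in \ct{BD} rests on a long matrix
computation with copies of the symmetric group $S(4)$ in $PSL(2,\Z/p)$.
From the second approach in that paper we keep the ideas of conjugating
by a matrix of non-square determinant and of passing to $\Gamma(2)$. We
replace $S(4)$ by a group of order four, after which the quaternion
relations do all the work. The two classes of such subgroups are classical
\ct{Di}. This proof occupies Section 4 and depends only on Section 1.

\section{Coverings and Isoscattering}

We recall the scattering operator; see \ct{GZ}, \ct{BGP} and \ct{BP}. The
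boundary at infinity $\partial S$ of a surface $S$ has a circle for each
funnel or cone and a point for each cusp. Suppose first that the ends are
hyperbolic, and let $\rho$ be a defining function for $\partial S$. For
$\mathrm{Re}\,s=1/2$, $s\neq 1/2$, each $\phi\in C^\infty(\partial S)$
occurs in the expansion
$$u\sim\rho^{1-s}\phi+\rho^s\psi\qquad(\rho\to0)$$
of a solution of $\Delta u=s(1-s)u$, and $\psi$ depends only on $\phi$.
The scattering operator is $\calS_s\phi=\psi$, continued meromorphically
in $s$. For Euclidean cones one uses $\Delta u=\kappa^2u$ and the functions
$r^{-1/2}e^{\mp i\kappa r}$ in the same way. On a covering, we always pull
back $\rho$ or $r$ from the base.

Let $M$ be such a surface, possibly with cone points, and let $\pi_1(M)$
be its orbifold fundamental group. A finite transitive $\pi_1(M)$-set
determines a connected covering of $M$. The following is Sunada's theorem
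\ct{Su} in transplantation form (\ct{Be}, \ct{Zel}, \ct{BGP}).

\begin{Lm}\label{trans}
Let the coverings $S_1$ and $S_2$ be determined by $X_1$ and $X_2$. If
there is an equivariant linear isomorphism $T:\C^{X_1}\to\C^{X_2}$, then
$S_1$ and $S_2$ are isoscattering and have the same $L^2$ eigenvalues.
\end{Lm}

\begin{proof}
A function on $S_i$ is the same as an equivariant $\C^{X_i}$-valued
function on the universal cover of $M$. Composition with $T$ is therefore
a bijection from functions on $S_1$ to functions on $S_2$, and likewise on
the boundaries. Since $T$ is a constant matrix, it preserves $L^2$,
commutes with $\Delta$, and turns an expansion with coefficients
$\phi,\psi$ into one with coefficients $T\phi,T\psi$. Thus $T$ conjugates
one scattering operator into the other.
\end{proof}

We add two facts about cusps. The first is familiar from the one-cusp, or
cycloidal, subgroups of the modular group \ct{Ve}.

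\begin{Lm}\label{pull}
Suppose that all ends of $M$ are cusps, and that the finite covering
$p:S\to M$ has just one cusp over each of them. Then $S$ and $M$ have the
same scattering operator.
\end{Lm}

\begin{proof}
The map $p$ identifies $\partial S$ with $\partial M$, and $u\circ p$ has
the same coefficients $\phi,\psi$ as $u$.
\end{proof}

The {\em width} of a cusp of $\Gamma\subset PSL(2,\Z)$ is the index of its
stabilizer in $\Gamma$ in its stabilizer in $PSL(2,\Z)$. We view
$PGL(2,\Z)$ as the group of isometries of $\HH^2$ generated by $PSL(2,\Z)$
and $z\mapsto-\bar z$.

\begin{Lm}\label{ford}
Let $\Gamma_1$ and $\Gamma_2$ be torsion-free subgroups of finite index in
$PSL(2,\Z)$, all of whose cusps have the same width $N$. If
$\HH^2/\Gamma_1$ and $\HH^2/\Gamma_2$ are isometric, then $\Gamma_1$ and
$\Gamma_2$ are conjugate in $PGL(2,\Z)$.
\end{Lm}

\begin{proof}
Some isometry $F$ of $\HH^2$ conjugates $\Gamma_1$ to $\Gamma_2$. At each
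parabolic fixed point of $\Gamma_i$, take the horocycle along which a
generator of the stabilizer translates by $N$. For both groups these
horocycles are the Ford circles, the images of the line $\mathrm{Im}\,z=1$
under $PSL(2,\Z)$. So $F$ permutes the Ford circles. After composing $F$
with an element of $PSL(2,\Z)$, we may assume that it preserves that line,
so $F(z)=z+b$ or $-\bar z+b$. The other Ford circles touch the line at the
points with integer real part, so $b\in\Z$.
\end{proof}

\section{The Seven-Point Plane}

Take $\Z/7$ as the set of points, and the sets $L_j=\{j,j+1,j+3\}$ as the
lines. Let $G$ be the group generated by the permutations
$$c=(0\,1\,2\,3\,4\,5\,6),\qquad t=(2\,6)(4\,5).$$
Both send lines to lines: $c$ sends $L_j$ to $L_{j+1}$, while $t$ exchanges
$L_1$ with $L_5$ and $L_2$ with $L_3$, and fixes $L_0$, $L_4$ and $L_6$.

\begin{Lm}\label{fano}
The actions of $G$ on points and on lines give isomorphic linear
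representations, but they are not isomorphic as $G$-sets.
\end{Lm}

\begin{proof}
The incidence matrix $T$ is equivariant. Distinct lines share exactly one
point, so $TT^{*}=2I+J$, where $J$ is the matrix of ones. Hence $T$ is
invertible.

An equivariant bijection from points to lines commutes with $c$, so it has
the form $j\mapsto L_{j+k}$. It takes the fixed points of $t$ to the fixed
lines of $t$, so $\{0,1,3\}+k=\{0,4,6\}$. But $\{0,4,6\}$ is not a line.
\end{proof}

The number of cycles of a permutation is the dimension of its space of
invariant functions, so each element of $G$ has as many cycles on lines as
on points. Composing from right to left, we find
$$tc=(0\,1\,6)(2\,3\,5)(4),\qquad tc^2=(0\,6\,1\,3\,4\,2\,5).$$
Then $tc^{-2}=t(tc^2)^{-1}t$ is a 7-cycle as well.

For genus 4 we will use the involution $v=c^3tc^{-3}=(0\,1)(2\,5)$, which
visibly conjugates $tc$ to its inverse. With $x=(tc)^{-1}$ and $y=tv$, this
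gives
\begin{equation}\label{torus}
vxv=x^{-1},\qquad vyv=y^{-1},\qquad xyx^{-1}y^{-1}=(xt)^2=c^{-2}.
\end{equation}

\section{Proof of Theorem \ref{genus}}

Let $M$ be a sphere with $m=3$ or $4$ marked points. Send the standard
loops around them to the elements in one row of the table below, whose
product is 1. A bracketed entry marks a cone point of order 7, and each of
the other marked points is removed to make an end. Let $p_1:S_1\to M$ and
$p_2:S_2\to M$ be the coverings given by the points and by the lines.
$$
\begin{array}{l|l|c}
\mbox{monodromy}&\mbox{numbers of cycles}&(g,n)\\ \hline
t,\ [c],\ (tc)^{-1}&5,\ [1],\ 3&(0,8)\\
t,\ [c^2],\ [(tc^2)^{-1}]&5,\ [1],\ [1]&(1,5)\\
tc,\ [c],\ [(tc^2)^{-1}]&3,\ [1],\ [1]&(2,3)\\
tc^{-2},\ [c^4],\ [(tc^2)^{-1}]&1,\ [1],\ [1]&(3,1)\\ \hline
1,\ t,\ [c],\ (tc)^{-1}&7,\ 5,\ [1],\ 3&(0,15)\\
1,\ t,\ [c^2],\ (tc^2)^{-1}&7,\ 5,\ [1],\ 1&(1,13)
\end{array}
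$$
Each row contains a non-trivial power of $c$ and an element $tc^k$, so it
generates $G$. The bracketed elements are 7-cycles, so the $S_i$ are
smooth. The number $n$ is the sum of the unbracketed numbers of cycles, and
$2-2g$ is $7(2-m)$ plus the sum of all of them.

For $(4,1)$, let $M$ be a torus with one end, and send its standard
generators to $x$ and $y$. By (\ref{torus}) these generate $G$, and their
commutator is a 7-cycle. So $S_i$ has one end and Euler characteristic
$-7$, and therefore genus 4.

By Lemmas \ref{trans} and \ref{fano}, all seven pairs are isoscattering
for every metric on $M$ with ends of the allowed kinds. We must choose the
metric so that they are not isometric. We will use the following fact.
\begin{description}
\item{$(*)$} No conformal or anticonformal diffeomorphism $f:S_1\to S_2$
satisfies $p_2f=p_1$ on a non-empty open set.
\end{description}
Indeed, the equation would hold everywhere by analytic continuation. The
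coverings would then be equivalent, contrary to Lemma \ref{fano}.

\medskip
We begin with (a). Fix an orbifold metric on $M$ with the desired ends.
The fundamental groups of the $S_i$ are finitely generated and
non-abelian, so there are only finitely many conformal or anticonformal
diffeomorphisms $f:S_1\to S_2$. For each of them, use $(*)$ to pick
$z\in S_1$ such that $p_1(z)$ and $p_2f(z)$ are distinct smooth points of
$M$. Now multiply the metric by $e^{2w}$, where $w$ is smooth with compact
support away from the cone points. Any isometry for the new metrics is one
of the maps $f$, and must satisfy
$$w(p_1(z))-w(p_2f(z))=\log\|df_z\|,$$
the norm being taken in the old metrics. We choose $w$ outside these
finitely many affine hyperplanes, and (a) follows.

\medskip
We turn to (b). On the sphere, let $\gamma$ be a simple closed curve
separating the ends labelled $1$ and $t$ from the other two marked points.
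On the torus, let $\gamma$ be a non-separating simple closed curve.
Cutting along $\gamma$ leaves a pair of pants $P$ and, in the case of the
sphere, a second piece containing the cone point. Give $M$ a hyperbolic
metric whose ends are all cusps, or all funnels with necks of length 1,
and in which $\gamma$ is a geodesic of small length $\ell$, glued with
twist $\theta$.

By the Margulis lemma, sufficiently short primitive closed geodesics of
$M$ are simple and mutually disjoint. The pieces of $M$ contain no simple
closed geodesics besides $\gamma$ and the necks. Hence, for small $\ell$
and all $\theta$, the primitive closed geodesics of $S_i$ of length at most
$7\ell$ are exactly the components of $p_i^{-1}(\gamma)$. Cut $S_i$ along
them, and call the result $R_i$. An isometry $S_1\to S_2$ induces an
isometry $f:R_1\to R_2$. The $R_i$ do not depend on $\theta$, and there are
only finitely many such $f$, since each component has finitely generated
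non-abelian fundamental group.

An orientation-reversing $f$ turns left twists into right twists. If it
respects the gluings for both $\theta$ and $\theta+\eta$, then a twist by
$2\eta$ does not change the gluings, and so $2\eta\in\ell\Z$. We may
therefore fix $\theta$, avoiding a countable set, so that any isometry
$f:S_1\to S_2$ preserves orientation. We show that such an $f$ contradicts
$(*)$.

Suppose that $M$ is a sphere. The components of $R_i$ over $P$ correspond
to the cycles of $t$, and the one remaining component has five boundary
circles. So $f$ carries a two-sheeted component over $P$ to another such.
Both are copies of the same double cover of $P$, a disk with three holes.
Its orientation-preserving isometries form a finite group, which acts as a
group of rotations of the disk obtained by collapsing each hole to a point.
The deck involution fixes one of these points, which is thus the center.
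The group acts freely on the other two, so it is just the deck group.
Therefore $p_2f=p_1$ on this component, contradicting $(*)$.

Suppose that $M$ is a torus. Let $\delta$ be the unique shortest arc
joining the two boundary circles of $P$. Any essential arc from one circle
to itself is longer than $\delta$. Indeed, it meets the axis of the
reflection exchanging the circles, because that axis cuts $P$ into two
annuli; reflecting its tail gives an equally long arc joining the circles,
different from $\delta$. The shortest essential arcs of $R_i$ are thus the
lifts of $\delta$, and $f$ takes lifts to lifts. Near one of them we
therefore have $p_2f=p_1$ or $p_2f=\sigma p_1$, where $\sigma$ is the
elliptic involution of $M$, an isometry which reverses $\delta$. Up to
conjugation, $\sigma$ inverts both generators of $\pi_1(M)$, so by
(\ref{torus}) it lifts to an isometry $\tilde\sigma$ of $S_1$. Now $f$ or
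$f\tilde\sigma^{-1}$ contradicts $(*)$, and (b) follows.

\medskip
For (c), let $M=\HH^2/\Gamma(2)$, the sphere with three cusps, and let
$d=5$ or $7$. Two $d$-cycles $a$ and $b$ on $d$ letters whose product is a
$d$-cycle define a covering of $M$ of genus $(d-1)/2$ with three cusps, each
of width $2d$. Let $S_1$ be given by $a=b$, and $S_2$ by a non-commuting
pair. For $d=7$ we take $tc^{-2}$ and $c^4$, and for $d=5$ we use
$$(0\,1\,2\,3\,4)(0\,1\,3\,4\,2)=(0\,2\,1\,4\,3).$$
By Lemma \ref{pull}, $S_1$ and $S_2$ have the same scattering operator. The
first covering is normal. The second is not, since a normal covering of
prime degree is cyclic. As $PGL(2,\Z)$ normalizes $\Gamma(2)$, Lemma
\ref{ford} shows that they are not isometric. Theorem \ref{genus} is
proved.

\medskip\noindent{\bf Remark:}\quad
For $(3,3)$ and $(2,5)$ in constant curvature, \ct{BD} maps the generators
of a one-ended torus to matrices $A,B\in PSL(2,\Z/7)$, where
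$$A=\mat01{-1}0,\qquad\mbox{and}\qquad
B=\mat10k1\ \mbox{ or }\ B=\mat4102$$
respectively. In the first case, conjugation by $\mathrm{diag}(-1,1)$
inverts both $A$ and $B$. This is the outer automorphism exchanging points
and lines, so the elliptic involution lifts to an isometry between the two
coverings, for every hyperbolic metric. In the second case, $A$, $B$ and
$AB$ have traces $0,-1,-1$, and hence orders $2,3,3$. So $A$ and $B$
generate a group of order dividing 12, and the seven-sheeted coverings are
disconnected.

\section{Proof of Theorem \ref{cong}}

We work modulo 17, where $-1=4^2$ and $2=6^2$ are squares and $3$ is not.
The matrices
$$\qi=\mat400{-4},\qquad\qj=\mat01{-1}0,\qquad\qk=\qi\qj=-\qj\qi$$
give a quaternion group $Q=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$ in $SL(2,\Z/17)$.

\begin{Lm}\label{norm}
If $Z\in GL(2,\Z/17)$ normalizes $Q$, then $\det Z$ is a square.
\end{Lm}

\begin{proof}
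Conjugation by $Z$ permutes the three pairs $\pm\qi$, $\pm\qj$, $\pm\qk$.
The matrices $1+\qi$, $1+\qj$, $1+\qk$ induce the three transpositions; for
instance, $(1+\qi)\qj=\qk(1+\qi)$. They have determinant 2, a square, so we
may assume that $Z$ fixes each pair. Conjugation by $1,\qi,\qj,\qk$ makes
all four changes of sign of $\qi$ and $\qj$, so we may further assume that
$Z$ commutes with $\qi$ and $\qj$. Then $Z$ is a scalar matrix.
\end{proof}

Put $h=\mathrm{diag}(3,1)$, and let $H_1$ and $H_2$ be the images of $Q$
and $hQh^{-1}$ in $PSL(2,\Z/17)$. Define
$$\Gamma_i=\{A\in\Gamma(2):\ A\bmod 17\in H_i\},\qquad S_i=\HH^2/\Gamma_i.$$
The $\Gamma_i$ contain $\Gamma(34)$, and they are torsion-free because
$\Gamma(2)$ is. So the $S_i$ are congruence surfaces. The image of
$\Gamma(2)$ modulo 17 contains all elementary matrices, so it is the whole
of $PSL(2,\Z/17)$, and $\Gamma_i$ maps onto $H_i$.

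Each non-trivial element of $H_1$ or $H_2$ is represented by a matrix with
eigenvalues $\pm4$. Scaling an eigenbasis to have determinant 1, we see
that this matrix is conjugate to $\qi$ in $SL(2,\Z/17)$. Thus $H_1$ and
$H_2$ meet every conjugacy class equally often, and the permutation
representations on their cosets have the same character. By Lemma
\ref{trans}, applied to $M=\HH^2/\Gamma(2)$, the surfaces $S_1$ and $S_2$
are isoscattering and have the same $L^2$ eigenvalues.

Since $H_i$ has no element of order 17, every cusp of $\Gamma_i$ has width
34. If $S_1$ and $S_2$ were isometric, Lemma \ref{ford} would give
$F\in GL(2,\Z)$ conjugating $\Gamma_1$ to $\Gamma_2$. Modulo 17, the matrix
$h^{-1}F$ would then normalize $Q$. Its determinant is $\pm3^{-1}$, which is
not a square. This contradicts Lemma \ref{norm}, and Theorem \ref{cong} is
proved.

\vskip 12pt
\centerline{\bf REFERENCES}

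\begin{description}

\item{\ct{Be}} P. B\'erard, ``Transplantation et Isospectralit\'e I,''
Math.\ Ann.\ 292 (1992), pp. 547--559.

\item{\ct{BCDS}} P. Buser, J. Conway, P. Doyle, and K.-D. Semmler, ``Some
Planar Isospectral Domains,'' Int.\ Math.\ Res.\ Notices (1994),
pp. 391--400.

\item{\ct{BD}} R. Brooks and O. Davidovich, ``Isoscattering on Surfaces,''
arXiv:math/0205219 (2002). Our comments refer to this version.

\item{\ct{BGP}} R. Brooks, R. Gornet, and P. Perry, ``Isoscattering
Schottky Manifolds,'' GAFA 10 (2000), pp. 307--326.

\item{\ct{BP}} R. Brooks and P. Perry, ``Isophasal Scattering Manifolds in
Two Dimensions,'' Comm.\ Math.\ Phys.\ 223 (2001), pp. 465--474.

\item{\ct{BT}} R. Brooks and R. Tse, ``Isospectral Surfaces of Small
Genus,'' Nagoya Math.\ J.\ 107 (1987), pp. 13--24.

\item{\ct{Bu}} P. Buser, ``Isospectral Riemann Surfaces,'' Ann.\ Inst.\
Fourier 36 (1986), pp. 167--192.

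\item{\ct{Di}} L. E. Dickson, {\it Linear Groups,} Teubner, 1901.

\item{\ct{GZ}} L. Guillop\'e and M. Zworski, ``Scattering Asymptotics for
Riemann Surfaces,'' Ann.\ Math.\ 145 (1997), pp. 597--660.

\item{\ct{Su}} T. Sunada, ``Riemannian Coverings and Isospectral
Manifolds,'' Ann.\ Math.\ 121 (1985), pp. 169--186.

\item{\ct{Ve}} A. B. Venkov, {\it Spectral Theory of Automorphic Functions
and Its Applications,} Kluwer, 1990.

\item{\ct{Zel}} S. Zelditch, ``Kuznecov Sum Formulae and Szeg\H{o} Limit
Formulae on Manifolds,'' Comm.\ P.\ D.\ E.\ 17 (1992), pp. 221--260.

\end{description}

\end{document}
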